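\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\s}{\mathbf s}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathbf D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Spec}{\mathrm{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Relative trace formula with arbitrary weights]{The Relative Trace Formula for $\GL(n+1)\times\GL(n)$ with Arbitrary Automorphic Weights}
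\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang's relative trace formula on $\GL(n+1)$ is weighted by cusp forms on $\GL(n)$ and holds for $\Re s_1,\Re s_2>-1/(n+1)$. We extend it to all of $\C^2$, with no level condition on the test function. After one Euler factor is removed from the spectral side, we extend it to arbitrary automorphic weights, Eisenstein series included, and it then has finitely many polar lines. Without this removal there can be infinitely many, even for cusp forms. In large level the geometric side is a sum of $n+1$ Rankin--Selberg integrals, up to an error smaller than every power of the level.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $F$ and write $\A$ for its adeles. Put $G=\GL(n+1)$ and $G'=\GL(n)$, embedded in $G$ by $x\mapsto\diag(x,1)$. Given a test function $f$ with automorphic kernel $K_f$, and automorphic forms $\phi_1,\phi_2$ on $G'$, consider
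\begin{equation}\label{naive}
\mathcal I(f,\s)=\int_{[G']}\int_{[G']}K_f(x,y)\phi_1(x)\phi_2(y)|x|^{s_1}|y|^{s_2}\,dx\,dy,\qquad |x|=|\det x|.
\end{equation}
Formally its spectral expansion is a second moment of Rankin--Selberg $L$-functions. For $n=1$ the integral goes back to Jacquet \cite{Jac86}. It was applied to averages of central values in \cite{RR05}, and these averages were found to be exact in large level in \cite{FW09,MR12}.

In general \eqref{naive} diverges. For cuspidal $\phi_j$, Yang \cite[Theorem A]{Yan23} regularized it and continued the resulting identity to $\Re s_j>-1/(n+1)$. His proof takes $f$ to have a nontrivial level \cite[\S2.6]{Yan23}. Independently, Jana and Nunes \cite{JN23} treated cuspidal weights that are everywhere tempered and unramified. They obtained a complete asymptotic expansion of the second moment in the level aspect.

Cuspidality is used in two ways in these works. It leaves only the centre of $G'$ as a source of divergence, and it annihilates most degenerate Fourier coefficients of the kernel. Both fail for Eisenstein weights, which are the ones that give the $2n$-th moment of standard $L$-functions. A single period against an Eisenstein series is well understood \cite{IY15,BPCZ22,Boi26,Tsu21}. We know of no published analogue of Yang's formula for such weights when $n\ge2$. The corresponding problem for a related formula on $\GL(3)$ is raised in \cite[\S1]{MRY24}.

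This paper has three aims.
\begin{itemize}
\item We construct the trace formula for all weights and all test functions on $\C^2$, at the cost of Euler factors at one auxiliary place.
\item For cuspidal weights we continue the unmodified formula to $\C^2$, and show that it can have infinitely many polar lines.
\item We evaluate the geometric side in large level to all orders.
\end{itemize}

\subsection{The Relative Trace Formula}
Let $n\ge1$. Let $\phi_1,\phi_2$ be any automorphic forms on $G'$ which are spherical Hecke eigenforms outside a finite set $S$, with local representations $\pi_{j,w}$. (Our $\phi_2$ is Yang's $\overline{\phi_2'}$.) Assume that $f$ is the unit outside $S$; see \S\ref{notation}. For $\Re s$ large put
\[
\Psi(s,\varphi,\phi)=\int_{N'(F)\backslash G'(\A)}W_\varphi(x)\phi(x)|x|^s\,dx ,
\]
where $W_\varphi$ is the Whittaker coefficient of $\varphi$. Yang's spectral side is
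\[
J_\Spec(f,\s)=\int J_\Pi(f,\s)\,d\Pi,\qquad
J_\Pi(f,\s)=\sum_{\varphi\in\mathfrak B_\Pi}\Psi(s_1,\Pi(f)\varphi,\phi_1)\Psi(s_2,\overline\varphi,\phi_2).
\]
The integral is over the full unitary automorphic spectrum, and only generic $\Pi$ contribute. The Euler factor of $J_\Pi$ at $v\notin S$ and its dual are
\begin{align*}
\cL_v&=L_v(\tfrac12+s_1,\Pi\times\pi_1)L_v(\tfrac12+s_2,\widetilde\Pi\times\pi_2),\\
\cL_v^\vee&=L_v(\tfrac12-s_1,\widetilde\Pi\times\widetilde\pi_1)L_v(\tfrac12-s_2,\Pi\times\widetilde\pi_2).
\end{align*}

At a place outside $S$, let $\varpi$ be a uniformizer and $q$ the residue cardinality. Identify the spherical Hecke algebras of $G$ and $G'$ with the symmetric Laurent polynomials in $X_1,\dots,X_{n+1}$ and in $Y_1,\dots,Y_n$. Let $Y'$ be a second copy of $Y$, write $Y_I=\prod_{i\in I}Y_i$, and let $\omega$ be the central character. Define
\begin{gather*}
\T^\pm=\prod_{i,j}\bigl(1-q^{-1/2}(X_i/Y_j)^{\pm1}\bigr),\qquad
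\D^\pm=\prod_{i,j}\Bigl(1-\frac{q^{\mp1}}{Y_iY_j'}\Bigr),\\
\D^0=\prod_\pm\ \prod_{|I|+|I'|=n+1}\Bigl(1-q^{\pm\frac{n+1}2}\omega(\varpi)\frac{Y'_{I'}}{Y_I}\Bigr),\qquad
\T=\T^+\T^-,\qquad \D=\D^+\D^-\D^0 .
\end{gather*}
A product $h(X)h'(Y)$ acts on a spherical function on $G$ by right convolution, first with $h$ and then with $h'$.

Fix distinct places $v,w\notin S$. Using $\T^\pm$ at $v$, define test functions by
\[
f^+(x^{-1}y)=\T_x^+\T_y^+f(x^{-1}y),\qquad f^\sharp(x^{-1}y)=\T_x\T_yf(x^{-1}y).
\]
Define $\D_wf$ in the same way at $w$, with $Y$ acting on $x$ and $Y'$ on $y$. These modifications depend neither on the weights nor on $\s$. Finally put
\begin{multline*}
\Delta_w(\s)^{-1}=\prod_\pm\Bigl[L_w(s_1+s_2\pm1,\pi_1\times\pi_2)\\
\times\prod_{k=1}^nL_w\bigl(ks_1-(n+1-k)s_2\pm\tfrac{n+1}2,\ \wedge^k\pi_1\otimes\wedge^{n+1-k}\widetilde\pi_2\otimes\omega\bigr)\Bigr].
\end{multline*}

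\begin{thmx}\label{A}
For all $f,\phi_1,\phi_2$ as above, the following hold.
\begin{enumerate}
\item[(i)] The kernel of $\D_wf$ decreases rapidly on $[G']\times[G']$, and
\[
J_\Geo(f,\s):=\Delta_w(\s)^{-1}\,\mathcal I(\D_wf,\s)
\]
does not depend on $w$. It is a finite sum of orbital integrals $J_\tau(f,\s)$, $\tau\in F$, defined in \S\ref{geo}. Each is meromorphic on $\C^2$, with poles on finitely many lines $s_1+s_2=c$ and $ks_1-(n+1-k)s_2=c$, $1\le k\le n$. Each is holomorphic at $\mathbf 0$ if the $\pi_{j,w}$ are unitary and generic.
\item[(ii)] For $\Re s_1,\Re s_2$ large we have, with absolute convergence,
\[
\int\frac{J_\Pi(f,\s)}{\cL_v}\,d\Pi=\mathcal I(f^+,\s)=J_\Geo(f^+,\s).
\]
This function continues to $\C^2$, with poles on finitely many lines $s_1+s_2=c$. Its quotient by $L_w(s_1+s_2-1,\pi_1\times\pi_2)$ is entire.
\item[(iii)] Each $J_\Pi(f,\s)/\cL_v\cL_v^\vee$ is entire. For every $\s\in\C^2$ we have, with absolute and locally uniform convergence,
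\[
\int\frac{J_\Pi(f,\s)}{\cL_v\cL_v^\vee}\,d\Pi=\mathcal I(f^\sharp,\s)=J_\Geo(f^\sharp,\s).
\]
\end{enumerate}
\end{thmx}

\begin{remark}
No residual terms occur in (iii). If the $\pi_{j,v}$ are tempered, then $|\cL_v\cL_v^\vee|\asymp1$ at $\s=\mathbf0$, uniformly on the generic spectrum \cite{LRS99}. So no part of the moment is lost. For non-cuspidal weights and general $f$, we do not prove that $J_\Spec$ continues when the factor $\cL_v$ is left in.
\end{remark}

\subsection{Cuspidal Weights}
Let $P$ be the standard parabolic subgroup of $G$ of type $(n,1)$, with unipotent radical $U$. Put $E_j(g)=\sum_{\gamma\in P(F)\backslash G(F)}\mathcal F_j(\gamma g)$, where
\[
\mathcal F_1(g)=\iint f(x^{-1}ug)\phi_1(x)|x|^{s_1}du\,dx,\quad
\mathcal F_2(g)=\iint f(g^{-1}uy)\phi_2(y)|y|^{s_2}du\,dy,
\]
and the integrals are over $U(\A)\times G'(\A)$.

\begin{thmx}\label{B}
Let $\phi_j$ belong to a unitary cuspidal representation $\pi_j$. For every $f$, the function $J_\Spec(f,\s)$ continues meromorphically to $\C^2$, and
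\begin{equation}\label{cusp}
J_\Spec(f,\s)=J_\Geo(f,\s)-\Psi(s_1,E_2,\phi_1)-\Psi(s_2,E_1,\phi_2).
\end{equation}
For each $n\ge2$ there are such data for which $J_\Spec(f,\s)$ has infinitely many polar lines $s_2=c$. They come from the zeros of the standard $L$-function of $\pi_2$.
\end{thmx}

\begin{remark}
The last two terms of \eqref{cusp} play the role of Yang's $J^{\mathrm{Reg,I}}_{\mathrm{Geo,Big}}$ and of the degenerate terms computed in \cite{JN23}. In \cite[\S6.3]{Yan23} the spectral side is stated to have poles in $\C^2$ only on $s_1+s_2\in\{0,1\}$. Our example shows that this statement must be restricted. The new poles have $\Re s_2<-1/2$, so they lie outside the region of Yang's Theorem A.
\end{remark}

\subsection{Stability and Moments}
Let $\fN$ be an integral ideal prime to $S$, and let $\nu(\fN)$ be the index of the Hecke congruence subgroup $K_0(\fN)$. Define $f_\fN$ by restricting the components of $f$ at the places dividing $\fN$ to $Z\cdot K_0(\fN)$ and multiplying by $\nu(\fN)$.

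For a column $u$ and a row $c$ put $g(u,c)=\left(\begin{smallmatrix}I_n&u\\c&1\end{smallmatrix}\right)$. For $0\le k\le n$, let $V_k$ consist of the columns supported on the first $k$ coordinates. Put $\eta_k=(0,\dots,0,1)$ for $k<n$, and $\eta_n=0$. Let $W_1^k,W_2^k$ be the Fourier coefficients of $\phi_1,\phi_2$ along $N'$ for the two opposite characters $\psi(\pm\sum_{i\ne k}u'_{i,i+1})$. With $u_0=0$, define the iterated integral
\begin{multline*}
\cM_k(f,\s)=\int_{N'(\A)\backslash G'(\A)}\int_{G'(\A)}\int_{V_k(\A)}f\bigl(x^{-1}g(u,\eta_k)y\bigr)\psi(u_k)\\
\times W_1^k(x)W_2^k(y)|x|^{s_1}|y|^{s_2}\,du\,dy\,dx .
\end{multline*}
This is a Rankin--Selberg integral for the Levi subgroup $\GL(k)\times\GL(n-k)$. For cusp forms, $\cM_n$ and $\cM_0$ are Yang's small and dual terms, and the others vanish.

\begin{thmx}\label{C}
Fix $f,\phi_1,\phi_2$ as in Theorem \ref{A}. There is an entire function $d\not\equiv0$ on $\C$, independent of $\fN$, with the following properties.
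\begin{enumerate}
\item[(i)] Each $\cM_k(f_\fN,\s)$ converges for $\Re(s_1+s_2)$ large, and its product with $d(s_1+s_2)$ is entire.
\item[(ii)] For $|\fN|$ large, $J_\tau(f_\fN,\s)=0$ unless $\tau=1$. For every $A$, locally uniformly in $\s$,
\[
d(s_1+s_2)\Bigl(J_\Geo(f_\fN,\s)-\sum_{k=0}^n\cM_k(f_\fN,\s)\Bigr)\ll_A|\fN|^{-A}.
\]
\item[(iii)] If all the $J_\Geo(f_\fN,\cdot)$ are holomorphic at $\s$, then so is $\sum_k\cM_k(f_\fN,\cdot)$, and the factor $d$ may be dropped at $\s$. In particular, for every $\s\in\C^2$ and $v\nmid\fN$,
\begin{equation}\label{moment}
\int\frac{J_\Pi(f_\fN,\s)}{\cL_v\cL_v^\vee}\,d\Pi=\sum_{k=0}^n\cM_k(f_\fN^\sharp,\s)+O_A(|\fN|^{-A}).
\end{equation}
\end{enumerate}
\end{thmx}

As an illustration, take $F=\mathbb Q$, $\omega=1$, $S=\{\infty\}$ and $\s=\mathbf0$. Let $\phi_1,\phi_2$ be the completed spherical minimal Eisenstein series with small parameters $\alpha,\beta\in\C^n$. The left side of \eqref{moment} is then a harmonically weighted average of $\prod_iL(\frac12+\alpha_i,\Pi)L(\frac12+\beta_i,\widetilde\Pi)$.

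\begin{cor}\label{cor}
This average equals
\begin{equation}\label{swap}
\nu(\fN)\sum_{\substack{I,I'\subset\{1,\dots,n\}\\|I|=|I'|}}b_{I,I'}(\alpha,\beta)\,|\fN|^{-\sum_I\alpha_i-\sum_{I'}\beta_j}\prod_{z,z'}\zeta(1+z+z')+O_A(|\fN|^{-A}).
\end{equation}
Here $z$ runs over the $\alpha_i$ $(i\notin I)$ and $-\beta_j$ $(j\in I')$, and $z'$ over the $\beta_j$ $(j\notin I')$ and $-\alpha_i$ $(i\in I)$. The $b_{I,I'}$ are holomorphic near the origin and independent of $\fN$. They have a common value $b$ at the origin, and $b\ne0$ if $f_\infty\ge0$ and $f_\infty(1)>0$. At $\alpha=\beta=0$ the average is
\[
\nu(\fN)\mathcal P(\log|\fN|)+O_A(|\fN|^{-A}),\qquad \mathcal P(X)=b\prod_{j=0}^{n-1}\frac{j!}{(n+j)!}\,X^{n^2}+\cdots,
\]
where $\mathcal P$ is a polynomial and the dots denote terms of lower degree.
\end{cor}

Thus $\binom{2n}{n}$ terms of the shape predicted in \cite{CFKRS05} account for this $2n$-th moment to all orders.

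\subsection{Structure of This Paper}
In \S\ref{reg} we construct the geometric side. The key point is that $\T^\pm$ and $\D$ are resultants, which annihilate constant terms once these are restricted to $G'$. For $n=1$, $\T^+$ is the classical $p$-depletion of a modular form.

Killing asymptotics by a central operator is an idea of Kudla and Rallis \cite{KR94}. Hecke operators are used for this in \cite{Ich01,LV07}, and Sakellaridis \cite{Sak16} regularizes orbital integrals through their asymptotics. The mirabolic expansion is used as in \cite{IY15,BPCZ22,Yan23}.

We estimate the orbital integrals in \S\ref{level} and treat the spectral side in \S\ref{spec}. Theorem \ref{B} is proved in \S\ref{sing}, and the applications to moments in \S\ref{app}.

\subsection{Notation}\label{notation}
We write $[H]=H(F)\backslash H(\A)$. Let $Z$ be the centre of $G$. Let $N,N'$ be the upper unipotent subgroups and $K,K'$ the standard maximal compact subgroups of $G,G'$. Fix a nontrivial character $\psi$ of $F\backslash\A$ and a unitary idele class character $\omega$. Unipotent quotients have volume $1$, and $\varphi_Q$ is the constant term of $\varphi$ along $Q$.

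A \emph{test function} is smooth, bi-$K$-finite and compactly supported modulo $Z(\A)$, and it transforms under $Z(\A)$ by $\omega^{-1}$. Its kernel is $K_f(x,y)=\sum_{\gamma\in Z(F)\backslash G(F)}f(x^{-1}\gamma y)$. The set $S$ contains the archimedean places. For $w\notin S$ we assume that $\omega_w$ is unramified and that $f_w$ is the unit $e_w$, which is supported on $Z(F_w)K_w$ and equals $1$ on $K_w$. Every test function has this form for some $S$. We write $\mu_j$ for the Satake parameter of $\phi_j$ at the place in question.

The letter $a$ denotes a diagonal matrix in $G'$ with positive real entries, embedded diagonally at the archimedean places. We put $a_{n+1}=1$ and $\|a\|=\max_{i,j\le n+1}a_i/a_j$. The letter $\kappa$ denotes an element of a fixed compact set, which we enlarge as needed. By reduction theory, $[G']$ is covered by the points $a\kappa$ with $a_1\ge\dots\ge a_n$. Those with $\|a\|\le R$ have measure $O(R^C)$. Throughout, $A$ is arbitrarily large, and $C$ is an exponent independent of $A$.

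\section{The Relative Trace Formula and Regularization}\label{reg}

\subsection{Constant Terms and Fourier Expansions}
Fix a height $\|\cdot\|$ on $\GL(m,\A)$. Let $\mathcal T_C$ be the space of smooth functions on $[\GL(m)]$ of a fixed level for which all the seminorms $\sup_g\|g\|^{-C}|R(\mathcal X)\varphi(g)|$, $\mathcal X\in\mathcal U(\mathfrak{gl}_m(F_\infty))$, are finite. We use the same notation in two variables. Automorphic forms and the kernel $K_f$ lie in such spaces. The following estimates are standard; compare \cite[I.2]{MW95}.

\begin{lemma}\label{approx}
Let $\varphi\in\mathcal T_C$.
\begin{enumerate}
\item[(a)] Let $Q\subset Q_1$ be parabolic subgroups containing the diagonal torus. Suppose that $\alpha(a)\ge L\ge1$ for all roots $\alpha$ in the unipotent radical of $Q$ but not in that of $Q_1$. Then $\varphi_{Q_1}(a\kappa)-\varphi_Q(a\kappa)\ll L^{-A}\|a\|^C$, and the implied constant is a continuous seminorm of $\varphi$.
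\item[(b)] Let $N_0$ be the unipotent radical of a standard parabolic subgroup, and $\mathcal R$ a set of simple roots in $N_0$. Let $W$ be the Fourier coefficient of $\varphi$ along $N_0$ for $\psi(\pm\sum_{i\in\mathcal R}u_{i,i+1})$. Let $g=u'\diag(\mathbf t_i)\kappa$, with $u'$ upper unipotent and $\mathbf t_i\in\A^\times$. Then
\[
|W(g)|\le\prod_{i\in\mathcal R}\xi_A(\mathbf t_i/\mathbf t_{i+1})\sum_{\mathcal X}\int_{[N_0]}|R(\mathcal X)\varphi(ug)|\,du .
\]
The sum is finite, and $\xi_A(z)$ is $(1+\|z_\infty\|)^{-A}$ times the characteristic function of a compact set of finite adeles.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), split one block at a time, so that the unipotent group to be integrated is abelian. Expand in a Fourier series on that group. The frequencies lie in a fixed lattice, and each integration by parts gains a factor $\alpha(a)^{-1}$. For (b), right translation by the $i$-th simple root group multiplies $W(\,\cdot\,\kappa)$ by a character of frequency $\mathbf t_i/\mathbf t_{i+1}$. This gives the support at the finite places, and differentiation gives the decay at infinity.
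\end{proof}

By (b), $\Psi(s,\varphi,\phi)$ is majorized by a product of Tate integrals. So it converges absolutely and is continuous on $\mathcal T_C$ once $\Re s$ is large in terms of $C$ and the growth exponent of $\phi$.

For $0\le r<m$, let $N_r$ be the unipotent radical of type $(r,1,\dots,1)$ in $\GL(m)$, and put $R_r=\GL(r)\ltimes N_r$. Fourier expansion along successive columns gives the iterated sum
\begin{equation}\label{mira}
\varphi(g)=\sum_{r=0}^{m-1}\ \sum_{\gamma\in R_r(F)\backslash R_{m-1}(F)}\varphi_r(\gamma g),\qquad
\varphi_r(g)=\int_{[N_r]}\varphi(ug)\overline\psi\Bigl(\sum_{i>r}u_{i,i+1}\Bigr)du .
\end{equation}
Here $\varphi_0=W_\varphi$. For $r\ge1$, $\varphi_r$ is a Fourier coefficient, in the second block, of the constant term of type $(r,m-r)$.

\begin{lemma}\label{red}
Let $\gamma\in G(F)$, and suppose that $a^{-1}\gamma a'$ lies in a fixed compact set modulo $Z(\A)$. Put $\lambda=\prod_i(a_i'/a_i)^{1/(n+1)}$. Then $\gamma_{ij}\ne0$ implies $a'_j\ll\lambda a_i$. Moreover $a'_{\sigma(i)}\asymp\lambda a_i$ for some permutation $\sigma$, so that $\|a\|\asymp\|a'\|$.
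\end{lemma}
\begin{proof}
After multiplying $\gamma$ by a rational scalar, $(\lambda a)^{-1}\gamma a'$ lies in a fixed compact set. The product formula gives the first claim. Choose $\sigma$ with all $\gamma_{i\sigma(i)}\ne0$. The ratios $a'_{\sigma(i)}/\lambda a_i$ are bounded above and have product $1$, so they are also bounded below.
\end{proof}

\subsection{Regularization (I): Hecke Operators}
Let $Q=MU_Q$ be a parabolic subgroup of $\GL(m)$ containing the diagonal torus. Let $\xi$ be a function on $\GL(m,F_w)$ which is left $U_Q(F_w)$-invariant and right spherical. It is determined by $\delta_Q^{-1/2}\xi|_M$. By transitivity of the Satake transform, the Hecke action on $\xi$ thereby extends to the Hecke algebra of $M$. This algebra consists of the Laurent polynomials symmetric in each block.

Let $z_I$ be the matrix equal to $\varpi$ on a block $I$ and to $1$ elsewhere. Then
\begin{equation}\label{centre}
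(X_I\xi)(g)=\delta_Q^{-1/2}(z_I)\,\xi(z_Ig).
\end{equation}

For a proper nonempty subset $\Sigma$ of $\{1,\dots,n+1\}$, let $Q_\Sigma=M_\Sigma U_\Sigma\subset G$ be the stabilizer of the span of the corresponding basis columns. If $n+1\notin\Sigma$, put $\epsilon=+1$ and $I=\Sigma$. Otherwise put $\epsilon=-1$ and let $I$ be the complement of $\Sigma$.

\begin{lemma}\label{key}
Let $\xi$ be a function on $U_\Sigma(F_w)\backslash G(F_w)/K_w$. For every symmetric Laurent polynomial $h$ in $|I|$ variables,
\[
h\bigl((Y_i)_{i\in I}\bigr)(\xi|_{G'})=\Bigl(h\bigl((q^{-\epsilon/2}X_i)_{i\in I}\bigr)\xi\Bigr)\Big|_{G'} .
\]
Consequently $(\T'\xi)|_{G'}=0$ for every multiple $\T'$ of $\T^\epsilon$.
\end{lemma}
\begin{proof}
The Levi subgroups of $Q_\Sigma$ and $Q_\Sigma\cap G'$ share the block $\GL(I)$. The ratio of the two modulus characters is $|\det|^\epsilon$ on that block, which gives the identity. Hence the map $\T'\mapsto(\T'\xi)|_{G'}$ factors through the substitution $Y_i=q^{-\epsilon/2}X_i$, $i\in I$. This substitution annihilates a factor of $\T^\epsilon$.
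\end{proof}

\begin{prop}\label{one}
Let $\varphi\in\mathcal T_C$ be a right $K_v$-invariant function on $[G]$.
\begin{enumerate}
\item[(a)] For every multiple $\T'$ of $\T^+$ and every $x\in G'(\A)$,
\[
\T'\varphi(x)=\sum_{\gamma\in N'(F)\backslash G'(F)}W_{\T'\varphi}(\gamma x).
\]
\item[(b)] The function $\T\varphi$ decreases rapidly on $[G']$, with bounds that are continuous seminorms of $\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
In \eqref{mira} the representatives $\gamma$ may be taken in $G'(F)$. For $r\ge1$ the function $(\T'\varphi)_r=\T'(\varphi_r)$ vanishes on $G'(\A)$, by Lemma \ref{key} with $\Sigma=\{1,\dots,r\}$. This proves (a).

For (b), order $a_1,\dots,a_{n+1}$ and cut at the largest ratio. This gives $\Sigma$ with
\begin{equation}\label{gap}
a_i/a_j\ge\|a\|^{1/n}\qquad(i\in\Sigma,\ j\notin\Sigma).
\end{equation}
The constant term of $\T\varphi$ along $Q_\Sigma$ vanishes on $G'(\A)$ by Lemma \ref{key}. Now apply Lemma \ref{approx}(a).
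\end{proof}

\subsection{Regularization (II): Decay of the Kernel}
\begin{prop}\label{two}
The kernels of $\D_wf$ and $\D_w^-f^+$ decrease rapidly on $[G']\times[G']$.
\end{prop}
\begin{proof}
Let $f'$ be either test function. Let $x=a\kappa$ and $y=a'\kappa'$ satisfy $K_{f'}(x,y)\ne0$. By Lemma \ref{red}, $\|a\|\asymp\|a'\|$, and we may assume this is large. Choose $\Sigma$ as in \eqref{gap}, and put $\Sigma'=\sigma(\Sigma)$. By Lemma \ref{approx}(a), it suffices to show that $\int_{[U_\Sigma]}K_{f'}(ux,y)\,du=0$.

Let $u$ range over a bounded fundamental domain, so that $a^{-1}ua$ is bounded. By Lemma \ref{red}, every $\gamma$ contributing to $K_{f'}(ux,y)$ has $\gamma_{ij}=0$ for $i\notin\Sigma$ and $j\in\Sigma'$. So $\gamma\in Q_\Sigma(F)\rho$, where $\rho$ is a permutation matrix carrying $\Sigma'$ to $\Sigma$. The integral therefore equals
\[
\sum_{\gamma\in Z(F)\backslash M_\Sigma(F)}\int_{U_\Sigma(\A)}f'(x^{-1}u\gamma\rho y)\,du .
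\]
We show that each summand has a vanishing local factor. Put
\[
\xi(g,g')=\int_{U_\Sigma(F_w)}e_w(g^{-1}u\gamma\rho g')\,du .
\]
This function is left invariant under $U_\Sigma(F_w)\times U_{\Sigma'}(F_w)$. For $m,m'\in M_\Sigma(F_w)$, the value $\xi(m,\rho^{-1}m'\rho)$ is $\delta_{Q_\Sigma}^{1/2}(mm')$ times a bi-spherical function of $m^{-1}\gamma m'$. Identify $M_{\Sigma'}$ with $M_\Sigma$ through $\rho$. Since the Hecke algebra of $M_\Sigma$ is commutative, $h(X)$ acting on $g'$ has the same effect on $\xi$ as $h(X^{-1})$ acting on $g$. Also $X_1\cdots X_{n+1}$, acting on $g$, multiplies $\xi$ by $\omega(\varpi)$.

Attach $(\epsilon,I)$ to $\Sigma$ and $(\epsilon',I')$ to $\Sigma'$, and apply Lemma \ref{key} in both variables.
\begin{itemize}
\item If $\epsilon=\epsilon'$, then $\rho$ matches $I'$ with $I$. The Hecke action on $\xi|_{G'\times G'}$ factors through the substitution $Y'_{i'}=q^{-\epsilon}/Y_i$ for matched indices. So $\D^\epsilon$ annihilates this restriction.
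\item If $\epsilon\ne\epsilon'$, then $\rho$ matches $I'$ with the complement of $I$, so $|I|+|I'|=n+1$. The element $Y'_{I'}/Y_I$ multiplies $\xi|_{G'\times G'}$ by $q^{\epsilon(n+1)/2}\omega(\varpi)^{-1}$. So $\D^0$ annihilates this restriction.
\end{itemize}
This settles $\D_wf$. For $\D_w^-f^+$, the factor at $v$ vanishes by Lemma \ref{key} unless $\epsilon=\epsilon'=-1$. In that case the factor at $w$ vanishes.
\end{proof}

\subsection{Regularization (III): The Geometric Side}\label{geo}
Let $\cG$ be a function on $[G']$, spherical at $w$, and let $h$ be a Hecke operator at $w$. A change of variables gives
\begin{equation}\label{adj}
\int(h\cG)(x)\phi_j(x)|x|^s\,dx=h(q^s\mu_j^{-1})\int\cG(x)\phi_j(x)|x|^s\,dx ,
\end{equation}
provided that the last integral converges absolutely for all right translates of $\phi_j$. The same holds on $N'(F)\backslash G'(\A)$.

Call $\cG$ \emph{regularizable} if $h\cG$ decreases rapidly for some $h$ with $h(q^s\mu_1^{-1})\not\equiv0$. We allow $h$ to be a product of operators at several places. Define
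\[
\int^*\cG\,\phi_1|x|^s=h(q^s\mu_1^{-1})^{-1}\int_{[G']}(h\cG)\,\phi_1|x|^s\,dx .
\]
Applying \eqref{adj} to the product of two admissible operators shows that this meromorphic function is independent of $h$. It is linear in $\cG$. It equals the ordinary integral wherever \eqref{adj} applies.

\begin{proof}[Proof of Theorem \ref{A}(i)]
We have $\Delta_w(\s)=\D(q^{s_1}\mu_1^{-1},q^{s_2}\mu_2^{-1})$. By Proposition \ref{two}, $\mathcal I(\D_wf,\s)$ is entire. For a second place $w'$, \eqref{adj} gives
\[
\Delta_{w'}\,\mathcal I(\D_wf,\cdot)=\mathcal I(\D_w\D_{w'}f,\cdot)=\Delta_w\,\mathcal I(\D_{w'}f,\cdot).
\]
So $J_\Geo$ is independent of $w$.

The zeros of $\Delta_w$ form finitely many families of lines $\ell(\s)\in c+2\pi i\mathbb Z/\log q_w$, where $\ell$ is one of the linear forms in the statement. Two such families for different residue characteristics share at most one line. So there are finitely many polar lines. In the unitary generic case all Satake parameters satisfy $q^{-1/2}<|\mu|<q^{1/2}$ \cite{JS81}, whence $\Delta_w(\mathbf0)\ne0$.

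The function $\tau(g)=g_{n+1,n+1}(g^{-1})_{n+1,n+1}$ is invariant under $Z$ and bi-invariant under $G'$. Since $f$ has compact support modulo the centre, only finitely many values $\tau(\gamma)\in F$ occur in $K_f$ on $[G']\times[G']$. Define $J_\tau$ as we defined $J_\Geo$, but summing only over the $\gamma$ with $\tau(\gamma)=\tau$. This partial kernel is the kernel of another test function: multiply $f$ by a locally constant function of $\tau(g)$, at a further finite place, which separates the values that occur. So all of the above applies to $J_\tau$.
\end{proof}

Put $\Theta(g)=\int_{[G']}K_f(g,y)\phi_2(y)|y|^{s_2}dy$. The integrand has compact support by Lemma \ref{red}. Integrating the kernel of $\D_wf$ over $y$ first, we find
\begin{equation}\label{theta}
J_\Geo(f,\s)=\int^*\Theta\,\phi_1|x|^{s_1}.
\end{equation}

\section{Orbital Integrals in the Level Aspect}\label{level}
This section proves parts (i) and (ii) of Theorem \ref{C}.

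\subsection{Reduction to a Theta Series}
On $K_0(\fN)$ we have $\tau\equiv1\pmod\fN$. So if $\gamma$ contributes to $K_{f_\fN}$ on $[G']\times[G']$, then $\tau(\gamma)-1$ is bounded at $S$ and divisible by $\fN$ outside $S$. For large $|\fN|$ the product formula forces $\tau(\gamma)=1$. Modulo the centre, such an element is uniquely $g(u,c)\gamma'$ with $cu=0$ and $\gamma'\in G'(F)$.

Choose $\chi\in C_c^\infty(F_S)$ with $\chi(0)=1$. Take its support so small that it contains no nonzero $S$-integer and that $1-z$ is invertible for $z$ in it. For $y\in G'(\A)$ define
\[
\Phi(u,c,y)=f_S\bigl(g(u_S,c_S)y_S\bigr)\chi(c_Su_S)\prod_{w\notin S}\mathbf 1_{\mathcal O_w^n}(u_w)\mathbf 1_{\mathcal O_w^n}(c_w)\mathbf 1_{K'_w}(y_w).
\]
The matrix $g(u,c)y$ has last column $(u,1)$, and its inverse has last row $(-c,1)/(1-cu)$. If it is bounded modulo the centre, the two corner entries bound the central scalar, and then $u,c,y$ are bounded. So $\Phi$ is smooth and compactly supported.

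Let $\mathbf n$ be an idele, trivial at $S$, which generates $\fN$. The same argument at the places outside $S$ gives
\[
f_\fN\bigl(g(u,c)y\bigr)=\nu(\fN)\Phi(u,\mathbf n^{-1}c,y)\qquad\text{when }cu=0 .
\]
Hence, for large $|\fN|$, we have $\Theta(x)=\nu(\fN)|x|^{s_2}\cG(x)$, where
\[
\cG(x)=\int_{G'(\A)}\theta(x,y)\phi_2(xy)|y|^{s_2}dy,\qquad\theta(x,y)=\sum_{u,c\in F^n}\Phi(x^{-1}u,\mathbf n^{-1}cx,y).
\]
The terms with $cu\ne0$ vanish because of $\chi$.

Let $P_k'\subset G'$ be the standard parabolic subgroup of type $(k,n-k)$. Define $\theta_k$ by restricting the sum to $u\in V_k$ and $c\in V_k^\perp$. Define $\cG_k$ as $\cG$, with $\theta_k$ and $\phi_{2,P_k'}$ in place of $\theta$ and $\phi_2$. Then $\cG_k$ is left invariant under $P_k'(F)$ and under the adelic unipotent radical of $P_k'$.

Put $t=|\fN|^{1/[F:\mathbb Q]}$. Modulo $F^\times$, the idele $\mathbf n^{-1}$ is $t$ times an idele in a fixed compact set. In estimates we may therefore replace $\mathbf n^{-1}$ by $t$, with $\Phi$ ranging over a bounded family.

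Fix $w\notin S$. All these functions are spherical at $w$, even if $w\mid\fN$. Constant terms of automorphic forms are finite under the centre of the Levi subgroup \cite[I.3.2]{MW95}. So there is a polynomial $p\ne0$ with the following property. For every standard $P'\subset G'$, every block $I$ of $P'$ and every integer $|j|\le3n^2$,
\[
p(q^{j/2}\ell_I)\,\phi_{2,P'}=0,
\]
where $\ell_I$ is left translation by $z_I$. Put
\[
h=\prod_{\emptyset\ne I\subset\{1,\dots,n\}}p(Y_I),\qquad d(z)=h(q^z\mu_1^{-1})\not\equiv0 .
\]
By \eqref{centre} we have the following.
\begin{itemize}
\item[$(*)$] Let $\vartheta$ be spherical at $w$ and left invariant under the adelic unipotent radical of $P'$. Suppose that, for some block $I$, the translation $\ell_I$ multiplies $\vartheta$ by $1$ or $q^{\pm|I|}$. Then $h$ annihilates $x\mapsto\vartheta(x)\phi_{2,P'}(xy)$ whenever $y_w\in K_w'$. This remains true if $\phi_{2,P'}$ is replaced by a Fourier coefficient in the other blocks.
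\end{itemize}

\subsection{Localization}
Write $\langle r\rangle=\max(r,1/r)$ and
\[
B_k(a)=\max\bigl(\langle a_1\rangle,\dots,\langle a_k\rangle,\langle ta_{k+1}\rangle,\dots,\langle ta_n\rangle\bigr),\qquad B(a)=\min_kB_k(a).
\]

\begin{lemma}\label{bump}
Uniformly in $t\ge1$ and locally uniformly in $s_2$,
\begin{align*}
h\cG(a\kappa)&\ll t^CB(a)^{-A}&&\text{if }a_1\ge\dots\ge a_n,\\
h\cG_k(a\kappa)&\ll t^CB_k(a)^{-A}&&\text{if }a_1\ge\dots\ge a_k\text{ and }a_{k+1}\ge\dots\ge a_n .
\end{align*}
\end{lemma}
\begin{proof}
Put $L=B(a)^{1/(n+1)}$. Since $\cG(a\kappa)\ll\|a\|^C$ and $\|a\|\le tB(a)^2$, we may assume that $L$ is large. Some $a_l$ differs from both $1$ and $1/t$ by a factor of at least $B(a)$. Order the numbers $a_1,\dots,a_n,1,1/t$, and cut wherever the ratio of neighbours is at least $L$. The piece containing $a_l$ contains neither $1$ nor $1/t$, so it is $a_{i+1},\dots,a_j$ for some $i<j$. Let $P'$ be of type $(i,j-i,n-j)$, and let $I$ be its middle block.

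By Lemma \ref{approx}(a) we may replace $\phi_2$ by $\phi_{2,P'}$. In $\theta(a\kappa,y)$, the support of $\Phi$ forces $u_r=0$ if $a_r\le1/L$, and $c_r=0$ if $ta_r\ge L$. By Poisson summation, the sum over $u_r$ may be replaced by an integral over $\A$ if $a_r\ge L$. The same holds for $c_r$ if $ta_r\le1/L$. All errors are $O(L^{-A}\|a\|^C)$. There are three cases.
\begin{enumerate}
\item If $a_j\ge L$, integrate over $u_1,\dots,u_j$ and set $c_1=\dots=c_j=0$.
\item If $a_{i+1}\le1/L$ and $ta_j\ge L$, set $u_{i+1}=\dots=u_n=0$ and $c_1=\dots=c_j=0$.
\item If $ta_{i+1}\le1/L$, set $u_{i+1}=\dots=u_n=0$ and integrate over $c_{i+1},\dots,c_n$.
\end{enumerate}
In each case the function of $x$ that replaces $\theta$ satisfies the hypothesis of $(*)$. The approximation also holds on the right translates of $a\kappa$ by the support of $h$. Applying $h$ leaves only the error, which gives the first bound.

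For the second, put $L=B_k(a)^{1/(n+1)}$ and argue within the block where $B_k(a)$ is attained. Use only the threshold $1$ in the first block, or only $1/t$ in the second, and intersect $P'$ with $P_k'$. The first block leads to case (1) or (2), and the second to case (2) or (3). The remaining vanishing conditions hold because $u\in V_k$ and $c\in V_k^\perp$.
\end{proof}

\begin{prop}\label{loc}
As $t\to\infty$, locally uniformly in $z$ and $s_2$,
\[
\int_{[G']}h\cG\cdot\phi_1|x|^z\,dx=\sum_{k=0}^n\int_{P_k'(F)\backslash G'(\A)}h\cG_k\cdot\phi_1|x|^z\,dx+O(t^{-A}).
\]
\end{prop}
\begin{proof}
Let $\mathcal S_k\subset P_k'(F)\backslash G'(\A)$ be the image of the points $a\kappa$ with $B_k(a)\le t^{1/3}$. For such $a$ we have $a_i\ge t^{-1/3}$ and $a_j\le t^{-2/3}$ whenever $i\le k<j$.

Suppose that $\gamma\in G'(F)$ carries such a point for $k'$ to one for $k$. Lemma \ref{red} applies with $\lambda\asymp1$. For large $t$ it gives $k=k'$ and $\gamma\in P_k'(F)$. So the disjoint union of the $\mathcal S_k$ injects into $[G']$, preserving measure.

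By Lemma \ref{bump}, the complement of its image contributes $O(t^{-A})$ to the left side. Likewise, the complement of $\mathcal S_k$ contributes $O(t^{-A})$ to the $k$-th integral on the right. Here we use reduction theory on the Levi subgroup of $P'_k$. When $B_k(a)\le t^{1/3}$, a bounded element of the unipotent radical stays bounded under conjugation by $a^{-1}$, and so is absorbed into $\kappa$.

On $\mathcal S_k$ and its translates by the support of $h$, the support of $\Phi$ gives $\theta=\theta_k$. There we also have $\phi_2-\phi_{2,P_k'}\ll t^{-A}$, by Lemma \ref{approx}(a). Since $\mathcal S_k$ has measure $O(t^C)$ and $\theta\phi_1|x|^z\ll t^C$ on it, the proposition follows.
\end{proof}

\subsection{Unfolding}
\begin{prop}\label{unf}
For every $\fN$, and $\Re(s_1+s_2)$ large,
\[
\nu(\fN)\int_{P_k'(F)\backslash G'(\A)}h\cG_k\cdot\phi_1|x|^{s_1+s_2}\,dx=d(s_1+s_2)\,\cM_k(f_\fN,\s).
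\]
\end{prop}
\begin{proof}
We treat $0<k<n$. For $k=0$ or $n$, omit the empty block. Poisson summation in $u$ gives
\[
\theta_k(x,y)=\sum_{\xi\in F^k}\sum_{c\in V_k^\perp(F)}\vartheta_{\xi,c}(x,y),\qquad
\vartheta_{\xi,c}=\int_{V_k(\A)}\Phi(x^{-1}u,\mathbf n^{-1}cx,y)\psi(\xi u)\,du .
\]
By $(*)$ for the first or second block, $h$ annihilates the contributions with $\xi=0$ or $c=0$.

The other pairs form one orbit under $\GL(k,F)\times\GL(n-k,F)$. Take the base point with $\xi u=u_k$ and $c=\eta_k$, and call its term $\vartheta$. The stabilizer is the product of the two mirabolic subgroups. The function $\vartheta$ is left $N'(\A)$-invariant. If $I$ lies in one of the two blocks and omits the last index of that block, then $\ell_I$ multiplies $\vartheta$ by $q^{-|I|}$ or $1$.

Now expand $\phi_{2,P_k'}$ by \eqref{mira} in both blocks. By $(*)$, $h$ annihilates every term with $r\ge1$ in either block. Therefore
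\[
h\cG_k(x)=\sum_{\gamma\in N'(F)\backslash P_k'(F)}h\mathcal W(\gamma x),\qquad
\mathcal W(x)=\int_{G'(\A)}\vartheta(x,y)W_2^k(xy)|y|^{s_2}dy .
\]
In Iwasawa coordinates, $\mathcal W$ has a bound as in Lemma \ref{approx}(b). The factor $W_2^k$ supplies the decay in $\mathbf t_i/\mathbf t_{i+1}$ for $i\ne k$, and $\vartheta$ supplies the decay in $\mathbf t_k$ and $\mathbf t_n$. So the integral of $\mathcal W\phi_1|x|^{s_1+s_2}$ over $N'(F)\backslash G'(\A)$ converges absolutely. It equals $\nu(\fN)^{-1}\cM_k(f_\fN,\s)$. Unfold and apply \eqref{adj}.
\end{proof}

The left side in Proposition \ref{unf} is entire by Lemma \ref{bump}, which proves Theorem \ref{C}(i). For large $|\fN|$ the operator $h(q^{s_2}Y)$ regularizes $\Theta$. So \eqref{theta} gives
\begin{equation}\label{dJ}
d(s_1+s_2)J_\Geo(f_\fN,\s)=\nu(\fN)\int_{[G']}h\cG\cdot\phi_1|x|^{s_1+s_2}dx .
\end{equation}
Theorem \ref{C}(ii) now follows from Propositions \ref{loc} and \ref{unf}.

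\section{Spectral Side: Convergence and Meromorphic Continuation}\label{spec}
Let $\varphi$ be an automorphic form on $G$ which is a spherical Hecke eigenform at $v$, with local representation $\Pi_v$. On $\varphi$, the operators $\T^\pm$ act as Hecke operators of $G'$, obtained by specializing $X$ to the Satake parameter of $\Pi_v$. For $\Re s$ large, Proposition \ref{one}(a) and \eqref{adj} give
\begin{align}
\int_{[G']}\T^+\varphi\cdot\phi_j|x|^sdx&=\Psi(s,\T^+\varphi,\phi_j)=\frac{\Psi(s,\varphi,\phi_j)}{L_v(\frac12+s,\Pi\times\pi_j)},\label{plus}\\
\int_{[G']}\T\varphi\cdot\phi_j|x|^sdx&=\frac{\Psi(s,\varphi,\phi_j)}{L_v(\frac12+s,\Pi\times\pi_j)L_v(\frac12-s,\widetilde\Pi\times\widetilde\pi_j)}.\label{sharp}
\end{align}
The left side of \eqref{sharp} is entire by Proposition \ref{one}(b). This continues $\Psi$ and shows that
\begin{equation}\label{IY}
\int^*\varphi\,\phi_1|x|^s=\Psi(s,\varphi,\phi_1).
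\end{equation}
For the regularization by truncation, the corresponding identity is due to Ichino and Yamana \cite{IY15}.

\begin{proof}[Proof of Theorem \ref{A}(ii) and (iii)]
Write $K_f=\int K_{f,\Pi}\,d\Pi$, where $K_{f,\Pi}$ is the finite sum $\sum_\varphi\Pi(f)\varphi\otimes\overline\varphi$. By \cite[Lemma 4.4]{Art78}, there is $C$ such that for all $\mathcal X_1,\mathcal X_2$
\[
\int\bigl|(R(\mathcal X_1)\otimes R(\mathcal X_2))K_{f,\Pi}(g_1,g_2)\bigr|\,d\Pi\ll\|g_1\|^C\|g_2\|^C .
\]
The Sobolev inequality bounds weighted suprema by weighted $L^1$-norms of derivatives. Hence, after increasing $C$, the map $\Pi\mapsto K_{f,\Pi}$ is absolutely integrable with values in $\mathcal T_C$. Every continuous linear form on $\mathcal T_C$ may therefore be applied under the integral sign.

For $\Re s_j$ large, $\Psi\otimes\Psi$ is such a form, so $J_\Spec(f,\s)=(\Psi\otimes\Psi)(K_f)$. In the same way, \eqref{plus} gives
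\[
\int\cL_v^{-1}J_\Pi(f,\s)\,d\Pi=(\Psi\otimes\Psi)(K_{f^+}).
\]
By Proposition \ref{one}(a) in both variables and Lemma \ref{approx}(b), $\mathcal I(f^+,\s)$ converges absolutely and unfolds to the right side. The convergence also holds for right translates of the $\phi_j$. So \eqref{adj} gives $\mathcal I(f^+,\s)=J_\Geo(f^+,\s)$, and also
\[
L_w(s_1+s_2-1,\pi_1\times\pi_2)^{-1}\,\mathcal I(f^+,\s)=\mathcal I(\D_w^-f^+,\s).
\]
The right side is entire by Proposition \ref{two}. Together with (i), this proves (ii).

For (iii), apply $\T\otimes\T$ and integrate over $[G']\times[G']$ against the weights. By Proposition \ref{one}(b) in each variable, this is a continuous linear form on the spherical functions in $\mathcal T_C$, locally uniformly in $\s\in\C^2$. Its value on $K_{f,\Pi}$ is $J_\Pi/\cL_v\cL_v^\vee$, by \eqref{sharp}. Its value on $K_f$ is $\mathcal I(f^\sharp,\s)$. This equals $J_\Geo(f^\sharp,\s)$ because $K_{f^\sharp}$ decreases rapidly on $[G']\times[G']$.
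\end{proof}

\section{Singularities for Cuspidal Weights}\label{sing}
We prove Theorem \ref{B}. Let $\omega_j$ be the central character of $\pi_j$. A change of variables shows that $\mathcal F_2$ is a $K$-finite entire section of the representation induced from
\[
\pi_2|\cdot|^{s_2+\frac12}\otimes\omega\omega_2^{-1}|\cdot|^{-n(s_2+\frac12)} .
\]
The same holds for $\mathcal F_1$, with the index $1$ and with $\omega^{-1}$. So $E_j$ converges for $\Re s_j>0$ and continues meromorphically, with locally uniform moderate growth \cite[IV.1]{MW95}. By \eqref{sharp}, the right side of \eqref{cusp} is meromorphic on $\C^2$. It suffices to prove \eqref{cusp} on an open set.

For $\varphi\in\mathcal T_C$, a cusp form $\phi$ and $\Re s$ large in terms of $C$, we have
\begin{equation}\label{sub}
\Psi(s,\varphi,\phi)=\int_{[G']}(\varphi-\varphi_P)\,\phi\,|x|^s\,dx .
\end{equation}
Indeed, expand $\varphi-\varphi_P$ along $U$, insert the Whittaker expansion of $\phi$, and unfold to $N'(F)\backslash G'(\A)$. Lemma \ref{approx}(b) gives absolute convergence.

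For $\Re s_2$ large put $\Theta^\circ(g)=\Psi(s_2,K_f(g,\cdot),\phi_2)$. This lies in $\mathcal T_C$ with $C$ independent of $s_2$. By \eqref{sub}, $\Theta^\circ=\Theta-E_2$, and for $\Re s_1$ large
\[
J_\Spec(f,\s)=\Psi(s_1,\Theta^\circ,\phi_1)=\int_{[G']}(\Theta^\circ-\Theta^\circ_P)\,\phi_1|x|^{s_1}dx .
\]
Next, unfolding gives
\[
E_1(g)=\int_{[G']}\int_{[U]}K_f(ux,g)\phi_1(x)|x|^{s_1}\,du\,dx .
\]
Replace $K_f$ here by any derivative in $g$, and take absolute values inside. Since $\phi_1$ is bounded, the result is majorized by a convergent spherical Eisenstein series. Its growth exponent depends only on $\Re s_1$. Take $\Re s_2$ large in terms of $\Re s_1$. Then Lemma \ref{approx}(b) and Fubini's theorem give, with absolute convergence,
\[
\int_{[G']}\Theta_P^\circ\,\phi_1|x|^{s_1}dx=\Psi(s_2,E_1,\phi_2).
\]
Thus the integral of $\Theta^\circ\phi_1|x|^{s_1}$ converges absolutely, also for right translates of $\phi_1$. It equals $J_\Spec(f,\s)+\Psi(s_2,E_1,\phi_2)$. Now \eqref{cusp} follows from $\Theta=\Theta^\circ+E_2$, \eqref{theta} and \eqref{IY}.

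For the last assertion take $F=\mathbb Q$, $\omega=1$ and $S=\{\infty\}$. Let the $\phi_j$ be everywhere spherical cusp forms with trivial central character, which exist by \cite{LV07}. Let $f_\infty$ be bi-spherical. Then $\mathcal F_2$ is the flat spherical section times an entire function $H(s_2)$ of exponential type. We have $H\not\equiv0$ when $f_\infty$ is a spherical approximate identity of small support.

The Whittaker coefficient of $E_2$ is given by the Langlands--Shahidi formula \cite{Sha10}. The spherical Rankin--Selberg integrals equal the local $L$-factors, including at infinity \cite{Sta01}. So, up to a nonzero constant,
\[
\Psi(s_1,E_2,\phi_1)=H(s_2)\,\frac{\Lambda(1+s_1+s_2,\pi_1\times\pi_2)\,\Lambda(\frac{1-n}2+s_1-ns_2,\pi_1)}{\Lambda(\frac{n+3}2+(n+1)s_2,\pi_2)},
\]
where $\Lambda$ denotes the completed $L$-function. Counted with multiplicity, the denominator has $\gg R\log R$ zeros in $|s_2|\le R$, while $H$ has $O(R)$. Hence there are infinitely many polar lines $s_2=c$. The other two terms on the right of \eqref{cusp} have no polar line of this form, by Theorem \ref{A}(i) and \eqref{sharp}. \qed

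\section{Applications of the Relative Trace Formula}\label{app}

\subsection{Proof of Theorem \ref{C}(iii)}
Fix $s_2$, and take a small circle about $s_1$ on and inside which $d(\cdot+s_2)$ vanishes at most at the centre. By \eqref{dJ} and the hypothesis, $J_\Geo(f_\fN,\cdot)$ is holomorphic in the disc for large $|\fN|$. By (ii), each Laurent coefficient of $J_\Geo-\sum_k\cM_k$ is $O(|\fN|^{-A})$.

In $\cM_k$, translate $x$ and $y$ on the left by $\diag(I_k,\mathbf nI_{n-k})$. The functions $W_j^k$ are finite under such translations, so
\begin{equation}\label{dep}
\cM_k(f_\fN,\s)=\nu(\fN)|\fN|^{-(n-k)(s_1+s_2)}\sum_l\chi_l(\mathbf n)\,m_l(\s).
\end{equation}
Here the sum is finite, the $m_l$ are meromorphic and independent of $\fN$, and the translates of each $\chi_l$ span a finite-dimensional space.

Fix any $\fN$ and a prime $\mathfrak p\notin S$. By \eqref{dep}, each polar coefficient of $\nu(\fN\mathfrak p^j)^{-1}\sum_k\cM_k(f_{\fN\mathfrak p^j},\cdot)$ is an exponential polynomial in $j\ge0$. It decays faster than every exponential, so it vanishes identically. The same holds for nearby $s_2$. Hence $\sum_k\cM_k$ is holomorphic at $\s$, and the constant Laurent coefficient gives the estimate.

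Finally, apply this to $f^\sharp$, with $S\cup\{v\}$ in place of $S$. Theorem \ref{A}(iii) then gives \eqref{moment}. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $\mathcal E_\alpha$ be the completed Eisenstein series, and $\zeta^*$ the completed zeta function. For generic $\alpha$, the constant term of $\mathcal E_\alpha$ along $P_k'$ is
\[
\delta_{P_k'}^{1/2}\sum_{|I|=n-k}\ \prod_{i\notin I,\ i'\in I}\zeta^*(1+\alpha_i-\alpha_{i'})\ \mathcal E_{(\alpha_i)_{i\notin I}}\otimes\mathcal E_{(\alpha_i)_{i\in I}} .
\]
Insert this and its analogue for $\beta$ into $\cM_k(f_\fN^\sharp,\s)$, and put $s=s_1+s_2$. Each pair $(I,I')$ gives an Euler product. After the translation used for \eqref{dep}, the level contributes $\nu(\fN)|\fN|^{-|I|s-\sum_I\alpha_i-\sum_{I'}\beta_j}$. Outside $\{\infty,v\}$, the unramified Rankin--Selberg integrals on the two blocks give the Euler factors of
\[
\prod_{i\notin I,\ j\notin I'}\zeta(1+s+\alpha_i+\beta_j)\prod_{i\in I,\ j\in I'}\zeta(s+\alpha_i+\beta_j).
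\]
Apply the functional equation in the second block \cite{JPSS83,Jac09}. The last factors become $\zeta(1-s-\alpha_i-\beta_j)$. The local integrals at $\infty$ and $v$ are now taken near the point $1$ in both blocks, with nearly tempered data. So they converge absolutely and are holomorphic near $s=\alpha=\beta=0$. This gives \eqref{swap} for generic $\alpha,\beta$, with holomorphic $b_{I,I'}$.

The polynomial $p$ of \S\ref{level} may be chosen holomorphic in $\beta$, and Lemma \ref{bump} is locally uniform in $\alpha,\beta$. So $d\cdot\cM_k$ is jointly holomorphic in $(\s,\alpha,\beta)$. By Theorem \ref{C}(iii) and Cauchy's formula in $s_1$, so is $\sum_k\cM_k$. Thus the main term in \eqref{swap} extends holomorphically to a neighbourhood of the origin, and \eqref{swap} holds throughout it.

The terms with a pole along $\alpha_i+\beta_j=0$ come in pairs $(I,I')$ and $(I\cup\{i\},I'\cup\{j\})$, with $i\notin I$ and $j\notin I'$. Within a pair the zeta products have opposite residues. At a generic point of the hyperplane, different pairs carry different powers of $|\fN|$. So the two coefficients in each pair agree on the hyperplane. It follows that all $b_{I,I'}(0,0)$ equal $b=b_{\emptyset,\emptyset}(0,0)$.

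Now take the constant Laurent coefficient along a generic line through the origin. This is a polynomial in $\log|\fN|$ of degree at most $n^2$. Its coefficient in degree $n^2$ is $b$ times the value at the origin of
\[
\sum_{|I|=|I'|}e^{-\sum_I\alpha_i-\sum_{I'}\beta_j}\prod_{z,z'}(z+z')^{-1}.
\]
That value is the unitary moment constant $\prod_{j=0}^{n-1}j!/(n+j)!$ of \cite{CFKRS05}.

Up to a nonzero constant, $b$ is the product of the factors of $\cM_n$ at $\infty$ and $v$. By Fourier inversion, as in \cite[\S9]{Yan23}, the first is a nonzero multiple of $\int_{G'(\mathbb R)}f_\infty(y)\Xi(y)\,dy$. Here $\Xi>0$ is Harish-Chandra's spherical function, so this integral is positive under our hypothesis.

For the second, let $W_g$ be the spherical Whittaker function with Satake parameter $g$. The Casselman--Shalika formula and orthogonality of characters give
\[
\int_{N(F_v)}e_v(x^{-1}uy)\,\psi\Bigl(\sum_iu_{i,i+1}\Bigr)du=\int_{\mathrm{SU}(n+1)}W_g(x)\overline{W_g(y)}\,dg .
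\]
The local zeta integrals of $W_g$ and $\overline{W_g}$ contribute $\cL_v$, and the operators $\T$ divide by $\cL_v\cL_v^\vee$. So the factor at $v$ is $\int_{\mathrm{SU}(n+1)}|\det(1-q_v^{-1/2}g)|^{2n}dg>0$. Hence $b\ne0$. \qed

\end{document}
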